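\documentclass[letterpaper, DIV=18]{scrartcl}
\usepackage{amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\s}{\pmb{\sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ploc}{\Phi_p^{\mathrm{loc}}}
\newcommand{\Ppar}{\Phi_p^{\mathrm{par}}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{The $1/p$-Corrections to the\\ Quantum Random Energy Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\minisec{Abstract}
We study Ising $p$-spin glasses in a transverse magnetic field for large but finite $p$. The conjectured $1/p$-corrections to the free energy of the quantum random energy model are proven in all three phases and on the phase boundaries. The remainder is of the optimal order $p^{-2}$, uniformly down to zero temperature. We also show that the first-order transition to the quantum paramagnet and the glass transition both occur at finite $p$, and we determine their $1/p$-shifts. The proof rests on two relations between the interaction energy and the transverse magnetization. One comes from imaginary-time correlations, the other from an entropy inequality for the local fields.

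\section{Introduction}
Ising $p$-spin glasses in a transverse field are among the simplest models in which a glass phase competes with quantum fluctuations. Goldschmidt~\cite{Gol90} computed the phase diagram at $p=\infty$, the quantum random energy model (QREM), and Dobrosavljevi\'c and Thirumalai~\cite{DT90} expanded around it in $1/p$. Both works use the replica method. By now the pressure and the low-energy spectrum of the QREM are known rigorously~\cite{MW20,MW23}. For even $p$ there is a quantum Parisi formula~\cite{MW25}, and for $p=2$ replica order is known to be present at weak fields and low temperatures~\cite{LMRW21} and absent at strong fields~\cite{MW26}. Following~\cite{MW21}, Kouraich, Manai and Warzel~\cite{KMW25} proved that the $p$-spin pressure converges to that of the QREM. They state no rate and list the $1/p$-corrections as a conjecture.

This paper proves that conjecture and determines the phase diagram to order $1/p$.

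\subsection{Classical case}
On $\Q_N:=\{-1,1\}^N$ let $r(\s,\s'):=N^{-1}\sum_j\sigma_j\sigma_j'$ denote the overlap. As in~\cite{KMW25}, the energy $U_p$ is any centered Gaussian process with
\begin{equation}\label{eq:cov}
\E[U_p(\s)U_p(\s')]=N\,c_{p,N}(r(\s,\s')),\qquad |c_{p,N}|\le 1,\qquad \lim_{N\to\infty}\sup_{|x|\le1}|c_{p,N}(x)-x^p|=0 .
\end{equation}
The main example is the pure model
\begin{equation}\label{eq:pure}
U_p(\s)=\sqrt{N}\,\binom Np^{-1/2}\sum_{|I|=p}g_I\,\sigma_I,\qquad \sigma_I:=\prod_{j\in I}\sigma_j ,
\end{equation}
with independent standard Gaussians $g_I$, indexed by subsets of $\{1,\dots,N\}$. Comparing sampling with and without replacement shows that here $|c_{p,N}(r)-r^p|\le p^2/N$ at every attained overlap $r$.

The classical pressure is $\Phi_{p,N}(\beta,0):=N^{-1}\ln 2^{-N}\sum_{\s}e^{-\beta U_p(\s)}$. For Derrida's random energy model~\cite{Der81} its limit is
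\[
\Phi_\infty(\beta,0)=\beta b-\tfrac12b^2,\qquad\text{where}\quad b:=\min\{\beta,\beta_c\},\quad \beta_c:=\sqrt{2\ln2}.
\]
Classically, the finite-$p$ corrections are exponentially small.

\begin{proposition}[cf.~\cite{Tal00,BKL02}]\label{prop:cl}
For $p\ge7$ and $\beta>0$, all limit points of $\E[\Phi_{p,N}(\beta,0)]$ lie between $\Phi_\infty(\beta,0)-2^{1-p/2}\beta$ and $\Phi_\infty(\beta,0)$.
\end{proposition}

We recall Talagrand's second moment argument, since we need this explicit form. Let $\gamma(x):=-x\ln x-(1-x)\ln(1-x)$ and $\phi(r):=\ln2-\gamma(\frac{1-r}2)$. Then
\begin{equation}\label{eq:gamma}
r^2/2\le\phi(r)\le r^2,\qquad \gamma(x)\le\alpha x+e^{-\alpha}\quad(\alpha>0),
\end{equation}
and at most $4^Ne^{-N\phi(r)}$ pairs of configurations have overlap $r$.

\begin{proof}
The upper bound holds because $\E[\Phi_{p,N}]\le\beta^2/2$ and $(\Phi_{p,N}+\ln2)/\beta$ is non-increasing in $\beta$. For the lower bound, put $a:=\min\{\beta,\beta_c-2^{1-p/2}\}$. Then $a^2\le(1+r^{-p})\phi(r)$ on $(0,1]$. Indeed, for $r\le0.8$ the right side exceeds $r^{2-p}/2>\beta_c^2$. For $r=1-2x\ge0.8$ we have $\gamma(x)\le\frac12\ln2$, so by \eqref{eq:gamma} it is at least
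\[
(2+2px)(\ln2-\gamma(x))\ge\beta_c^2-2\gamma(x)+px\ln2\ge\beta_c^2-2^{1-p/2}\ge a^2 .
\]
Hence the number $\mathcal N$ of sites with $U_p\le-aN$ satisfies $\E\mathcal N=e^{N(\ln2-a^2/2)+o(N)}$ and
\[
\E\mathcal N^2\le e^{o(N)}\max_r4^N\exp\Big(-N\phi(r)-\frac{Na^2}{1+|r|^p}\Big)\le e^{o(N)}(\E\mathcal N)^2 .
\]
By the Paley--Zygmund inequality, $\Phi_{p,N}(\beta,0)\ge\beta a-a^2/2-o(1)$ with probability $e^{-o(N)}$. Gaussian concentration extends this bound to the mean.
\end{proof}

\subsection{Quantum case}
On $\ell^2(\Q_N)$, let $X_j$ flip the $j$th spin and let $Z_j$ be multiplication by $\sigma_j$. The Hamiltonian and its pressure are
\[
H_{p,N}:=U_p-\Gamma T,\qquad T:=\sum_{j=1}^NX_j,\qquad \Phi_{p,N}(\beta,\Gamma):=\frac1N\ln2^{-N}\tr e^{-\beta H_{p,N}} .
\]
The functions $\E[\Phi_{p,N}]$ are locally equi-Lipschitz. We write $\Phi_p$ for \emph{any} locally uniform limit along a subsequence of $N$. No constant below depends on the subsequence, so our bounds on $\Phi_p$ hold for both the $\liminf$ and the $\limsup$.

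The theorem of~\cite{KMW25} states that $\Phi_p(\beta,\Gamma)\to\max\{\Phi_\infty(\beta,0),\ln\cosh(\beta\Gamma)\}$ as $p\to\infty$. The two entries cross at the field $\Gamma_c=\Gamma_c(\beta)\in[1,2]$. The conjecture recorded there is that, to order $1/p$, the pressure is given for $\Gamma<\Gamma_c$ and $\Gamma>\Gamma_c$, respectively, by
\[
\Ploc(\beta,\Gamma):=\Phi_\infty(\beta,0)+\frac{\beta\Gamma^2}{2p\,b},\qquad
\Ppar(\beta,\Gamma):=\ln\cosh(\beta\Gamma)+\frac{\beta}{2p\,\Gamma\tanh(\beta\Gamma)} .
\]
Throughout, $K\ge3$ is arbitrary and $p\ge p_0(K)$ is an integer, even or odd. The positive constants $c,C$ and those implicit in $O(\cdot)$ depend on $K$ only. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:cov}. For all $\beta\ge1/K$:
\begin{equation}\label{eq:main}
\Phi_p(\beta,\Gamma)=O\Big(\frac\beta{p^2}\Big)+\begin{cases}\Ploc(\beta,\Gamma),&0\le\Gamma\le\frac12,\\[.5ex] \max\{\Ploc(\beta,\Gamma),\Ppar(\beta,\Gamma)\},&\frac12\le\Gamma\le K.\end{cases}
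\end{equation}
The order of the remainder is optimal: $\Phi_p\ge\Ppar+c\beta p^{-2}$ for $\frac12\le\Gamma\le K$.
\end{theorem}

An approximation of the pressure does not by itself imply a phase transition. The next two theorems show that both transitions of the QREM occur at finite $p$.

\begin{theorem}\label{thm:first}
Assume \eqref{eq:cov}. For every $\beta\ge1/K$ there is a critical field
\begin{equation}\label{eq:Gc}
\Gamma_{c,p}(\beta)=\Gamma_c+\frac1{2p\tanh(\beta\Gamma_c)}\Big(\frac{\Gamma_c^2}{b}-\frac1{\Gamma_c\tanh(\beta\Gamma_c)}\Big)+O(p^{-2})
\end{equation}
at which the transverse magnetization jumps. More precisely, both one-sided derivatives satisfy
\begin{equation}\label{eq:jump}
\beta^{-1}\partial_\Gamma^\pm\Phi_p(\beta,\Gamma)=\begin{cases}\Gamma/(pb)+O(p^{-3/2}),&0<\Gamma<\Gamma_{c,p}(\beta),\\ \tanh(\beta\Gamma)+O(p^{-1/4}),&\Gamma_{c,p}(\beta)<\Gamma\le K.\end{cases}
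\end{equation}
\end{theorem}

Let $R_N$ be the overlap of two configurations drawn independently, for the same disorder, from the diagonal of the Gibbs state. Its law includes the disorder average.

\begin{theorem}\label{thm:glass}
Consider the pure model \eqref{eq:pure}. Let $\beta,\Gamma\in[1/K,K]$ be such that $\Phi_p$ is differentiable at $(\beta,\Gamma)$, which is the case almost everywhere. Then, along the subsequence defining $\Phi_p$:
\begin{enumerate}
\item If $\Gamma>\Gamma_{c,p}(\beta)$, then $\limsup\E[R_N^2]\le C/p$.
\item If $\Gamma<\Gamma_{c,p}(\beta)$, then with probability tending to one either $|R_N|\le Cp^{-1/2}$ or $|R_N|\ge1-Cp^{-2}$. Every limit point $\pi$ of $\PP(|R_N|>\frac12)$ satisfies $\pi=1-b/\beta+O(1/p)$. Moreover, with $\beta_{c,p}:=\beta_c+\Gamma^2/(2p\beta_c)$,
\[
\pi=0\quad\text{if }\ \beta<\beta_{c,p}-Cp^{-3/2}\ln p,\qquad\quad \pi>0\quad\text{if }\ \beta>\beta_{c,p}+Cp^{-3/2}\ln p .
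\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is proven in Section~\ref{sec:proof}, the other two in Section~\ref{sec:phase}. We add some comments.
\begin{enumerate}
\item For fixed $\Gamma\ne\Gamma_c$ and large $p$, the maximum in \eqref{eq:main} selects the conjectured branch. At $\Gamma=\Gamma_c$ it selects the larger correction. Dividing by $\beta$ and letting $\beta\to\infty$ gives the ground-state energy: for $\frac12\le\Gamma\le K$, all limit points of $N^{-1}\E[\min\operatorname{spec}H_{p,N}]$ equal
\[
-\max\Big\{\beta_c+\frac{\Gamma^2}{2p\beta_c},\ \Gamma+\frac1{2p\Gamma}\Big\}+O(p^{-2}).
\]
\item Theorem~\ref{thm:glass} confirms, for $|R_N|$ and at points of differentiability, the convergence of the overlap distribution suggested in~\cite{KMW25}. We do not prove that the limit $N\to\infty$ exists for odd $p$, and we do not identify the coefficient of $p^{-2}$. The remainders in \eqref{eq:jump} and Theorem~\ref{thm:glass} are not claimed to be sharp.
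\item The proof does not use the cluster decomposition of~\cite{KMW25}, but it borrows several known ideas. Gaussian integration by parts in the path integral appears in~\cite{LRRS21}, and~\cite{MW26} uses it for the large-field pressure at $p=2$. The lower bound in Lemma~\ref{lem:duhamel} is of Falk--Bruch type~\cite{FB69}, a tool applied to quantum glasses in~\cite{LMRW21}. Inequality \eqref{eq:coh} is a conditional form of the superadditivity of coherence~\cite{XLF15}. Integration along characteristics is familiar from the Hamilton--Jacobi approach~\cite{DM24}, and first moment proofs of overlap gaps from~\cite{Tal00,GJK23}.
\end{enumerate}

\section{Proof of the main result}\label{sec:proof}
We derive two relations between the derivatives of the pressure. They show that every point of differentiability is either localized or paramagnetic, and they yield matching bounds in each case. We write $S(\cdot\|\cdot)$ for the classical or quantum relative entropy. Its monotonicity under channels, its joint convexity and the Gibbs variational principle are used freely; see~\cite{Wil17}.

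\subsection{Preliminaries}
Put $U:=U_p$, $\kappa:=\beta\Gamma$ and
\[
A:=-\beta U+\kappa T,\qquad\rho:=e^A/\tr e^A,\qquad\langle\cdot\rangle:=\tr\rho(\cdot),\qquad\mu(\s):=\langle\s|\rho|\s\rangle .
\]
The Dyson series expresses $\tr e^A$ as an integral over closed paths $\omega:[0,1]\to\Q_N$ which flip one spin at a time. A path with $n$ flips has weight $\kappa^n\exp(-\beta\int_0^1U(\omega(t))dt)$ with respect to Lebesgue measure on the flip times. We also write $\langle\cdot\rangle$ for the normalized path measure. It is invariant under cyclic time shifts, and $\omega(t)$ has law $\mu$. Gaussian interpolation in this representation shows that the quenched pressures for two covariance functions differ by at most $\beta^2$ times their maximal difference. Hence $\Phi_p$ is the same for all models \eqref{eq:cov}, and \emph{from now on $U$ is the pure model \eqref{eq:pure}}.

Limits $N\to\infty$ are taken along the subsequence defining $\Phi_p$. The function
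\[
F(\beta,\kappa):=\lim N^{-1}\E\ln2^{-N}\tr e^A
\]
is convex, Lipschitz and even in each variable. It satisfies $F(\beta,\beta\Gamma)=\Phi_p(\beta,\Gamma)$ and $F(0,\kappa)=\ln\cosh\kappa$. By Gaussian concentration, the limit also holds in probability without the expectation. We call $(\beta,\kappa)\in(0,\infty)^2$ \emph{regular} if $F$ is differentiable there, and then set
\[
u:=\partial_\beta F,\qquad m:=\partial_\kappa F,\qquad D:=\beta u+\kappa m-F,\qquad s:=\ln2-D .
\]
By convexity, $u,m\ge0$ and
\[
-\tfrac1N\E\langle U\rangle\to u,\qquad m_N:=\tfrac1N\E\langle T\rangle\to m,\qquad\tfrac1N\E\,S(\rho\|2^{-N})\to D\in[0,\ln2].
\]

For a real function $W$ on $\Q_N$, an expansion in the eigenbasis of $\rho$ gives
\begin{equation}\label{eq:spec}
G_W(t):=\langle W(\omega(0))W(\omega(t))\rangle=\tr\rho^{1-t}W\rho^tW=\int_{[0,\infty)}\frac{\cosh(x(1-2t))}{\cosh x}\,\varpi_W(dx)
\end{equation}
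with a positive measure $\varpi_W$. Thus $G_W$ is log-convex, symmetric about $\frac12$ and non-increasing on $[0,\frac12]$. If $\nabla_jW$ is the change of $W$ under the $j$th flip, then
\begin{equation}\label{eq:sum}
G_W'(0)=-\frac\kappa2\sum_j\langle X_j(\nabla_jW)^2\rangle,\qquad G_W''(0)=\langle[A,W]^*[A,W]\rangle,\qquad G_W(\tfrac12)\ge\langle W\rangle^2 .
\end{equation}
The last bound follows by keeping only the diagonal matrix elements of $W$ in the eigenbasis.

We will also use the local energies $e_j:=\frac12\nabla_jU$. They satisfy $\sum_je_j=-pU$, and the local field $h_j:=\sigma_je_j$ does not depend on $\sigma_j$. For fixed $\s$, the Gaussian vector $e=(e_j)$ has variances $p$ and covariances $p(p-1)/(N-1)$. Its covariance matrix therefore has the eigenvalue $p^2$ on constant vectors and $v:=p(N-p)/(N-1)$ on their orthogonal complement.

Let $n_j(t)$ be the number of flips of spin $j$ during $[0,t]$. The abbreviation w.h.p.\ means with probability tending to one under $\E\langle\cdot\rangle$.

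\begin{lemma}\label{lem:conc}
At a regular point, $m\le\tanh\kappa$. Moreover, for all $t\in[0,1]$ and $\eps>0$:
\begin{enumerate}
\item $\E\langle(U/N+u)^2\rangle\to0$.
\item W.h.p., $|N^{-1}\sum_jn_j(t)-\kappa mt|\le\eps$ and $N^{-1}\sum_jn_j(t)(n_j(t)-1)\le\kappa^2t^2+\eps$.
\item The expected sum of the eigenvalues of $\rho$ which exceed $e^{-N(s-\eps)}$ tends to zero.
\end{enumerate}
\end{lemma}
\begin{proof}
H\"older's inequality for traces gives
\begin{equation}\label{eq:holder}
|\tr\rho^{t_1}X_{j_1}\cdots\rho^{t_k}X_{j_k}|\le1\qquad\text{if } t_i\ge0\text{ and }\textstyle\sum_it_i=1 .
\end{equation}
Regard $z:=\tr e^A$ as a function of the coefficient of $X_j$ alone. It is even, and $z''\le z$ by \eqref{eq:holder}. So $y=z'/z$ obeys $y(0)=0$ and $y'\le1-y^2$, whence $\langle X_j\rangle=y(\kappa)\le\tanh\kappa$.

1.~Let $\bar U:=\int_0^1U(\omega(t))dt$. In probability,
\[
N^{-1}\ln\langle e^{-\theta\bar U}\rangle\to F(\beta+\theta,\kappa)-F(\beta,\kappa)=\theta u+o(\theta).
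\]
Chernoff's bound with small $\theta$ of either sign gives $-\bar U/N\to u$ in probability. This also holds in $L^2$, since $\max|U|/N$ has bounded moments. By convexity of $G_U$ and \eqref{eq:sum},
\[
\langle(U(\omega(t))-U(\omega(0)))^2\rangle\le-2G_U'(0)\le4\kappa\max_{\s}|e(\s)|^2 .
\]
Since $\E\exp(|e(\s)|^2/4p^2)\le2^{N/2}$, the right side has expectation at most $24\kappa p^2N$. So we may replace $\bar U$ by $U(\omega(0))$.

2.~Let $A_\theta$ be $A$ with $\kappa$ replaced by $\kappa e^\theta$. By H\"older's inequality,
\[
\big\langle e^{\theta\sum_jn_j(t)}\big\rangle=\frac{\tr e^{tA_\theta}e^{(1-t)A}}{\tr e^A}\le\Big(\frac{\tr e^{A_\theta}}{\tr e^A}\Big)^t .
\]
The exponential rate of the right side is $\theta\kappa mt+o(\theta)$, and Chernoff's bound gives the first claim. A joint factorial moment of the $n_j(t)$ of total order $k$ is $\kappa^k$ times an integral over $[0,t]^k$ of traces as in \eqref{eq:holder}. It is therefore at most $(\kappa t)^k$. Consequently, $P:=N^{-1}\sum_jn_j(t)(n_j(t)-1)$ satisfies $\limsup\E\langle P^k\rangle\le(\kappa t)^{2k}$ for each $k$, because terms with a repeated index are negligible. Markov's inequality with large $k$ gives the second claim.

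3.~For $\theta>0$, the sum is at most $\min\{1,e^{\theta N(s-\eps)}\tr\rho^{1+\theta}\}$. In probability, $N^{-1}\ln\tr\rho^{1+\theta}$ converges to
\[
F((1+\theta)\beta,(1+\theta)\kappa)-(1+\theta)F(\beta,\kappa)-\theta\ln2=-\theta s+o(\theta).
\]
It remains to choose $\theta$ small.
\end{proof}

\subsection{Energy versus transverse magnetization}
The first relation is accurate when $m$ is of order one.

\begin{lemma}\label{lem:duhamel}
At a regular point with $m>0$:
\[
\frac{\beta}{p\kappa m}\big(1-e^{-p\kappa m}\big)-\beta e^{-pm^2/2}\ \le\ u\ \le\ \frac\beta{p\kappa m}\Big(1+\frac8{pm^2}\Big)+\beta e^{-pm^2/2}.
\]
\end{lemma}
\begin{proof}
Let $G(t)$ and $Q$ be the averages over $|I|=p$ of $\E\,G_{\sigma_I}(t)$ and $\E\langle\sigma_I\rangle^2$. Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
-\tfrac1N\E\langle U\rangle=\beta\Big(\int_0^1G(t)\,dt-Q\Big).
\end{equation}
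Up to errors of at most $p^2/N$, we have $G(t)=\E\langle r(\omega(0),\omega(t))^p\rangle$ and $Q=\E[R_N^p]$. By \eqref{eq:sum}, $0\le Q\le G(\frac12)$ and $G'(0)=-2p\kappa m_N$. Since $G(0)=1$, log-convexity yields
\begin{equation}\label{eq:Glow}
G(t)\ge e^{-2p\kappa m_Nt}.
\end{equation}

For an upper bound, note that $r(\omega(0),\omega(t))=N^{-1}\sum_j(-1)^{n_j(t)}$ and
\[
1-2n\le(-1)^n\le1-2n+2n(n-1)\qquad(n=0,1,2,\dots).
\]
By Lemma~\ref{lem:conc}, this overlap lies w.h.p.\ between $1-2\kappa mt-\eps$ and $q(t)+\eps$, where $q(t):=1-2\kappa mt+2\kappa^2t^2$. For $t\le t_*:=m/(2\kappa)\le\frac12$ we have $1-2\kappa mt\ge0$, and so $\limsup G(t)\le q(t)^p$. On $[t_*,\frac12]$, monotonicity gives
\[
\limsup G(t)\le q(t_*)^p=(1-m^2/2)^p\le e^{-pm^2/2}.
\]
This also bounds $\limsup Q$, so the lower bound on $u$ follows from \eqref{eq:ibp} and \eqref{eq:Glow}. Finally, with $M:=pm^2$ and $x=2p\kappa mt$,
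\[
2\int_0^{t_*}q(t)^pdt\le\frac1{p\kappa m}\int_0^Me^{-x+x^2/2M}dx\le\frac1{p\kappa m}\Big(1+\int_0^\infty\frac{x^2}{2M}e^{-x/2}dx\Big)=\frac{1+8/M}{p\kappa m}.
\]
Here we used $e^y\le1+ye^y$. This proves the upper bound.
\end{proof}

The second relation is accurate when $u$ is of order one. The local fields are then of order $p$, and a transverse magnetization is costly in entropy.

\begin{lemma}\label{lem:entropy}
At a regular point, for all $\eta\in\mathbb R$:
\begin{equation}\label{eq:entropy}
D\ge\frac{u^2}2+\eta m-\Lambda(pu^2,\eta),\qquad\Lambda(y,\eta):=\ln\E\cosh\sqrt{y\xi^2+\eta^2}-\frac y2,
\end{equation}
where $\xi$ is a standard Gaussian. For every $\eta_0$ there is $C(\eta_0)$ such that
\begin{equation}\label{eq:Lambda}
\Lambda(y,\eta)\le\frac{\eta^2}{2y}+\frac{C(\eta_0)}{y^2}\qquad\text{for } y\ge1,\ |\eta|\le\eta_0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Delta_j(B):=\frac12(B+Z_jBZ_j)$. These channels commute, and their product $\Delta$ maps a matrix to its diagonal. We estimate the two terms in
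\begin{equation}\label{eq:split}
S(\rho\|2^{-N})=S(\rho\|\Delta\rho)+S(\mu\|\unif).
\end{equation}

\emph{The off-diagonal term.} Write $\Delta_{<j}:=\prod_{i<j}\Delta_i$, and similarly for other index sets. The quantity $S(\rho\|\Delta\rho)$ is the increase of the von Neumann entropy under $\Delta$. Telescoping this increase, and applying the channel $\Delta_{>j}$ to the $j$th term, gives
\begin{equation}\label{eq:coh}
S(\rho\|\Delta\rho)=\sum_jS(\Delta_{<j}\rho\|\Delta_{\le j}\rho)\ge\sum_jS(\Delta_{\ne j}\rho\|\Delta\rho).
\end{equation}
The matrix $\Delta_{\ne j}\rho$ is a direct sum of $2\times2$ blocks $\rho_\tau$, indexed by the configuration $\tau$ of the other spins. Define a matrix-valued density by
\[
\varrho_j(h)\,dh:=\E\sum_\tau\rho_\tau\,1\{h_j(\tau)\in dh\}.
\]
Its diagonal is the joint density of $(\sigma_j,h_j)$ under $\E\langle\cdot\rangle$. With $X,Z$ the Pauli matrices, $\int\tr X\varrho_j\,dh=\E\langle X_j\rangle$. By joint convexity,
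\begin{equation}\label{eq:off}
\E\,S(\rho\|\Delta\rho)\ge\sum_j\int\tr\varrho_j\,(\ln\varrho_j-\ln\diag\varrho_j)\,dh .
\end{equation}

\emph{The diagonal term.} Let $\nu$ be the law of $(\s,e(\s))$ under $\E\langle\cdot\rangle$. Let $\nu_0$ be its law when $\s$ is uniform and independent of the disorder. Monotonicity gives $\E\,S(\mu\|\unif)\ge S(\nu\|\nu_0)$. Let $\nu_1$ be the product law under which $\s$ is uniform and the $e_j$ are independent Gaussians with mean $pu$ and variance $v$. With $\bar e:=N^{-1}\sum_je_j=-pU/N$, the form of the covariance of $e$ yields
\[
\ln\frac{d\nu_1}{d\nu_0}=\frac{N\bar e^2}{2p^2}-\frac{N(\bar e-pu)^2}{2v}+\frac12\ln\frac{p^2}v .
\]
By Lemma~\ref{lem:conc}, the $\nu$-average of this is $Nu^2/2+o(N)$. Under $\nu_1$, the density of $(\sigma_j,h_j)$ is the diagonal of
\[
\zeta(h):=\frac{e^{-h^2/2v}}{2\sqrt{2\pi v}}\exp\Big(\frac{pu}v\,hZ-\frac{p^2u^2}{2v}\Big).
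\]
Relative entropy with respect to a product measure is superadditive, so
\begin{equation}\label{eq:dia}
\E\,S(\mu\|\unif)\ge\frac{Nu^2}2+o(N)+\sum_j\int\tr(\diag\varrho_j)(\ln\diag\varrho_j-\ln\zeta)\,dh .
\end{equation}

The $j$th terms of \eqref{eq:off} and \eqref{eq:dia} add up to $\int\tr\varrho_j(\ln\varrho_j-\ln\zeta)\,dh$. By the Gibbs principle, this is at least
\[
\eta\,\E\langle X_j\rangle-\ln\int\tr e^{\ln\zeta+\eta X}dh=\eta\,\E\langle X_j\rangle-\Lambda(p^2u^2/v,\eta).
\]
Since $v\to p$, this proves \eqref{eq:entropy}.

For \eqref{eq:Lambda}, let $a$ be Gaussian with mean and variance $y$. Then
\[
e^{\Lambda}=\E\,\frac{\cosh\sqrt{a^2+\eta^2}}{\cosh a}\le\E\exp\min\Big\{|\eta|,\frac{\eta^2}{2|a|}\Big\}.
\]
The event $a<y/2$ has probability at most $e^{-y/8}$. On its complement, $e^{\eta^2/2a}\le1+\eta^2/2a+C(\eta_0)y^{-2}$. Finally, the identity $\frac1a=\frac1y-\frac{a-y}{y^2}+\frac{(a-y)^2}{ay^2}$ gives $\E[a^{-1};a\ge y/2]\le y^{-1}+2y^{-2}$.
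\end{proof}

We now fix $\beta\ge1/K$ and switch on the interaction with a parameter $\lambda$. Abbreviate
\[
m_0(\Gamma):=\tanh(\beta\Gamma),\qquad w(\Gamma):=\frac1{\Gamma m_0(\Gamma)},\qquad f(\lambda,\Gamma):=\frac{F(\lambda\beta,\beta\Gamma)-\ln\cosh(\beta\Gamma)}\beta .
\]
Then $f(0,\Gamma)=0$. If $(\lambda\beta,\beta\Gamma)$ is regular, then $\partial_\lambda f=u$ and $\partial_\Gamma f=m-m_0\le0$. For $\Gamma\in[\frac14,K]$ and uniformly in $\beta$, we have $m_0\ge c$ and $w'\le-K^{-2}$, while $m_0$, $w$ and their first two derivatives are bounded.

\begin{lemma}\label{lem:dich}
There are $c_0,L>0$, depending only on $K$, with the following property. Suppose that either $\lambda=1$ and $0<\Gamma\le K$, or $0<\lambda\le1$ and $\frac14\le\Gamma\le K$. If $(\lambda\beta,\beta\Gamma)$ is regular, then it is of exactly one of two types:
\[
\text{localized: }\ u\ge c_0;\qquad\qquad\text{paramagnetic: }\ \Gamma m\ge c_0\ \text{ and }\ u\le Cp^{-1/2}.
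\]
If it is paramagnetic and $\beta\le p^3$, then
\begin{equation}\label{eq:HJ}
\frac{\lambda w}p+\frac{\lambda(m_0-m)}{Kp}-\frac1{p^3}\ \le\ u\ \le\ \frac{\lambda w}p+\frac{L(m_0-m)}p+\frac C{p^2}.
\end{equation}
\end{lemma}
\begin{proof}
Since $D\ge0$, we have $\lambda u+\Gamma m\ge F(\lambda\beta,\beta\Gamma)/\beta$. By evenness and convexity, $F(\lambda\beta,\beta\Gamma)$ is at least $F(\lambda\beta,0)$ and at least $\ln\cosh(\beta\Gamma)$. With Proposition~\ref{prop:cl}, this gives $\lambda u+\Gamma m\ge2c_0$ in both cases, for some $c_0(K)>0$.

If $u<c_0$, then $\Gamma m\ge c_0$. With $\eta=2K/c_0$, inequality \eqref{eq:entropy} then forces $\Lambda(pu^2,\eta)\ge2-\ln2$, so $pu^2\le C$ by \eqref{eq:Lambda}. For large $p$ the two types exclude each other.

In the paramagnetic case with $\beta\le p^3$, Lemma~\ref{lem:duhamel} gives $-p^{-3}\le u-\lambda/(p\Gamma m)\le Cp^{-2}$. Now use
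\[
\frac1{\Gamma m}=w+\frac{m_0-m}{\Gamma mm_0},\qquad\frac1K\le\frac1{\Gamma mm_0}\le L:=\frac K{c_0^2}.\qedhere
\]
\end{proof}

Large $\beta$ needs no separate treatment. With $E_0$ the ground-state energy, $e^{-\beta E_0}\le\tr e^{-\beta H_{p,N}}\le2^Ne^{-\beta E_0}$. Hence
\begin{equation}\label{eq:large}
\Phi_p/\beta,\ \ \Ploc/\beta\ \text{ and (for $\Gamma\ge\tfrac12$) }\ \Ppar/\beta\quad\text{vary by $O(p^{-3})$ on the range }\beta\ge p^3 .
\end{equation}

\subsection{Lower bound}
\begin{proposition}\label{prop:lower}
Let $\beta\ge1/K$. Then $\Phi_p\ge\Ploc-C\beta p^{-2}$ for $0\le\Gamma\le K$, and $\Phi_p\ge\Ppar+c\beta p^{-2}$ for $\frac12\le\Gamma\le K$.
\end{proposition}
\begin{proof}
For the first bound, put $x:=\Gamma/(pb)$ and $\beta':=\beta(1-x^2)^{p/2}$. Consider the channel which maps a configuration $\s$ to the pure product state
\[
\varrho_{\s}:=\bigotimes_j\tfrac12\big(1+xX_j+\sqrt{1-x^2}\,\sigma_jZ_j\big).
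\]
Since $U$ is multilinear and homogeneous, $\tr\varrho_{\s}A=-\beta'U(\s)+N\kappa x$. Let $\mu'$ be the classical Gibbs measure at $\beta'$, and let $\varrho$ be its image under the channel. The image of the uniform measure is $\varrho_0=\bigotimes_j\frac12(1+xX_j)$. As $\tr\varrho X_j=x$, monotonicity gives
\[
S(\varrho\|2^{-N})=S(\varrho\|\varrho_0)+N\phi(x)\le S(\mu'\|\unif)+Nx^2 .
\]
The Gibbs principle therefore yields $F(\beta,\kappa)\ge F(\beta',0)+\kappa x-x^2$. The function $\Phi_\infty(\cdot,0)$ is convex with slope $b$ at $\beta$, and $\beta-\beta'\le\beta px^2/2$. So Proposition~\ref{prop:cl} gives
\[
\Phi_p\ge\Phi_\infty(\beta,0)-\tfrac12\beta bpx^2+\beta\Gamma x-x^2-2^{1-p/2}\beta\ge\Ploc-C\beta p^{-2}.
\]

For the second bound we may assume $\beta\le p^3$ by \eqref{eq:large}. Consider the curve $\Gamma_\lambda:=\Gamma-(1-\lambda^2)/(2Kp)$. By Fubini's theorem, for almost every $\Gamma\in[\frac12,K]$ the point $(\lambda\beta,\beta\Gamma_\lambda)$ is regular for almost every $\lambda\in(0,1)$. The lower bound in \eqref{eq:HJ} also holds at localized points, where $u\ge c_0$. Hence, for almost every $\lambda$,
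\[
\frac d{d\lambda}f(\lambda,\Gamma_\lambda)=u-\frac{\lambda(m_0-m)}{Kp}\ge\frac{\lambda w(\Gamma_\lambda)}p-\frac1{p^3}\ge\frac{\lambda w(\Gamma)}p+\frac{\lambda(1-\lambda^2)}{2K^3p^2}-\frac1{p^3}.
\]
Integration gives $f(1,\Gamma)\ge w(\Gamma)/2p+1/(8K^3p^2)-p^{-3}$. By continuity, this holds for all $\Gamma\in[\frac12,K]$.
\end{proof}

\subsection{Upper bound}
We treat the two types separately, for $\beta\ge1/K$ and $0<\Gamma\le K$.

\begin{lemma}\label{lem:loc}
If $(\beta,\beta\Gamma)$ is localized, then $\Phi_p\le\Ploc+C\beta p^{-2}$. Moreover,
\begin{equation}\label{eq:locdata}
u=b+O(p^{-1}),\qquad m=\frac\Gamma{pb}+O(p^{-3/2}),\qquad D=\frac{u^2}2+\frac{\Gamma^2}{2p}+O(p^{-3/2}).
\end{equation}
\end{lemma}
\begin{proof}
Let $\Xi:=b(u+\Gamma m)-D-b^2/2-\Gamma^2/2p$. Since $s\ge0$ and $\beta\ge b$,
\[
\Phi_p+\ln2=\beta(u+\Gamma m)+s\le\frac\beta b\big(b(u+\Gamma m)+s\big)=\Ploc+\ln2+\frac\beta b\,\Xi .
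\]
In particular, $\Xi\ge-Cp^{-2}$ by Proposition~\ref{prop:lower}. For the converse, apply Lemma~\ref{lem:entropy} with $\eta=b\Gamma+\delta$, where $|\delta|\le1$. As $u,b\ge c$, we have $u^{-2}\le b^{-2}+C|u-b|$. Therefore
\begin{align*}
\Xi&\le-\frac{(u-b)^2}2-\delta m+\frac{(b\Gamma+\delta)^2}{2pu^2}-\frac{\Gamma^2}{2p}+\frac C{p^2}\\
&\le-\frac{(u-b)^2}4-\delta\Big(m-\frac\Gamma{pb}\Big)+\frac{\delta^2}{2pb^2}+\frac C{p^2}.
\end{align*}
The choice $\delta=0$ gives $\Xi=O(p^{-2})$, and with it the bound on $\Phi_p$ and the estimate of $u$. The choices $\delta=\pm p^{-1/2}$ give the estimate of $m$. Inserting both into the definition of $\Xi$ gives the estimate of $D$.
\end{proof}

\begin{lemma}\label{lem:par}
If $(\beta,\beta\Gamma)$ is paramagnetic, then $\Gamma>\frac12$ and $m=m_0(\Gamma)+O(p^{-1/4})$.
\end{lemma}
\begin{proof}
For $0\le\delta\le\Gamma$, convexity gives
\[
\ln\cosh(\beta(\Gamma-\delta))=F(0,\beta(\Gamma-\delta))\ge\Phi_p(\beta,\Gamma)-\beta u-\beta\delta m .
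\]
With $\delta=0$ and Proposition~\ref{prop:cl}, we get $\ln\cosh(\beta\Gamma)\ge\ln\cosh(\beta\Gamma_c)-C\beta p^{-1/2}$. Since $\Gamma_c\ge1$, this forces $\Gamma>\frac12$. Using $\Phi_p\ge\ln\cosh(\beta\Gamma)$ instead, we get $m\ge m_0(\Gamma-\delta)-u/\delta$. Now take $\delta=p^{-1/4}$ and recall that $m\le m_0(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lower}, only the upper bound in \eqref{eq:main} remains. By \eqref{eq:large} we may assume $\beta\le p^3$. Let $\Gamma_\lambda:=\Gamma-L(1-\lambda)/p$. By continuity and Fubini's theorem, we may also assume that $(\lambda\beta,\beta\Gamma_\lambda)$ is regular for $\lambda=1$ and for almost every $\lambda\in(0,1)$.

If $(\beta,\beta\Gamma)$ is localized, Lemma~\ref{lem:loc} applies. Otherwise $\Gamma>\frac12$ by Lemma~\ref{lem:par}, and so $\Gamma_\lambda\ge\frac14$. Let $u_\lambda,m_\lambda$ be the derivatives at a regular point of the line with $0<\lambda<1$. Monotonicity of the gradient of $F$ gives
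\[
(u-u_\lambda)+(m-m_\lambda)L/p\ge0 .
\]
Thus $u_\lambda\le u+L/p<c_0$, and all these points are paramagnetic. By \eqref{eq:HJ},
\[
\frac d{d\lambda}f(\lambda,\Gamma_\lambda)=u_\lambda-\frac Lp\big(m_0(\Gamma_\lambda)-m_\lambda\big)\le\frac{\lambda w(\Gamma_\lambda)}p+\frac C{p^2}\le\frac{\lambda w(\Gamma)}p+\frac{C'}{p^2}.
\]
Integration over $\lambda$ yields $\Phi_p\le\Ppar+C'\beta p^{-2}$.
\end{proof}

\section{Proof of the phase transitions}\label{sec:phase}
\subsection{First-order transition}
\begin{proof}[Proof of Theorem~\ref{thm:first}]
We apply the preceding results with $K+1$ in place of $K$. The subdifferential of a finite convex function is the closed convex hull of the limits of gradients at nearby points~\cite[Thm.~25.6]{Roc70}. So each of $\beta^{-1}\partial^\pm_\Gamma\Phi_p$ is a limit of values of $m$ at regular points. By Lemmas~\ref{lem:loc} and~\ref{lem:par}, it obeys one of the two estimates in \eqref{eq:jump}. The second can occur only for $\Gamma\ge\frac12$, where the two are separated by a gap $c>0$. The derivatives are monotone in $\Gamma$. Hence \eqref{eq:jump} holds for some $\Gamma_{c,p}\in[\frac12,K]$.

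It remains to locate $\Gamma_{c,p}$. On $[\frac12,K]$, the function
\[
\frac{\Ppar-\Ploc}\beta=\frac{\ln\cosh(\beta\Gamma)-\ln\cosh(\beta\Gamma_c)}\beta+\frac1{2p}\Big(w(\Gamma)-\frac{\Gamma^2}b\Big)
\]
has slope at least $c$ and a bounded second derivative. By Taylor's formula, its zero $\Gamma^*$ is given by the right side of \eqref{eq:Gc}. Between $\Gamma^*$ and $\Gamma_{c,p}$, the slopes of $\Phi_p/\beta$ and $\max\{\Ploc,\Ppar\}/\beta$ differ by at least $c$, with a fixed sign. The two functions agree up to $O(p^{-2})$ by Theorem~\ref{thm:main}. So $|\Gamma_{c,p}-\Gamma^*|\le Cp^{-2}$.
\end{proof}

\subsection{Geometry of typical configurations}
From now on $\beta,\Gamma\in[1/K,K]$. The glass transition is located by comparing the entropy $s$ with the number of low-energy configurations.

\begin{lemma}\label{lem:count}
Suppose that $(\beta,\beta\Gamma)$ is localized.
\begin{enumerate}
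\item If disorder-dependent sets $B_N\subset\Q_N^k$ satisfy $\limsup N^{-1}\ln\E|B_N|<ks$, then $\E\,\mu^{\otimes k}(B_N)\to0$.
\item Fix $n$, and let $\s^1,\dots,\s^n$ each have law $\mu$ given the disorder, with arbitrary coupling. With $r_{ik}:=r(\s^i,\s^k)$, w.h.p.
\begin{equation}\label{eq:V}
V:=\frac1{n^2}\sum_{i,k=1}^nr_{ik}^p\ \ge\ \frac{u^2}{2\big(D+\sum_{i=2}^n\gamma(\frac{1-r_{1i}}2)+p^{-2}\big)} .
\end{equation}
\item For $n=2$ and $r=r_{12}$, w.h.p.\ either $|r|\le1-c$, or else $|r|\ge1-Cp^{-2}$ and $r^p\ge1-C/p$.
\end{enumerate}
\end{lemma}
\begin{proof}
1.~By Lemma~\ref{lem:conc}, $\rho=\rho'+\rho''$ with $0\le\rho'\le e^{-N(s-\eps)}$, $\rho''\ge0$ and $\E\tr\rho''\to0$. Hence $\mu^{\otimes k}(B_N)\le|B_N|e^{-kN(s-\eps)}+k\tr\rho''$. Choose $\eps$ small.

2.~By Lemma~\ref{lem:conc}, w.h.p.\ all $n$ energies are below $-(u-\eps)N$. For a fixed tuple, the variance of their average is at most $NV+p^2$. If the tuple violates \eqref{eq:V} and $\eps$ is small, then for large $N$ the probability that all its energies are that low is at most
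\[
\exp\Big(-N\Big[D+\sum_{i\ge2}\gamma\big(\tfrac{1-r_{1i}}2\big)+\tfrac12p^{-2}\Big]\Big).
\]
There are at most $2^N\exp(N\sum_{i\ge2}\gamma(\frac{1-r_{1i}}2))$ tuples with given $r_{12},\dots,r_{1n}$. So the first entries of the violating low-energy tuples form a set of expected size at most $(N+1)^ne^{N(s-p^{-2}/2)}$. Now apply part~1 with $k=1$.

3.~Put $d:=(1-|r|)/2$. Here $V=(1+r^p)/2$, and $D\le u^2/2+C/p$ by \eqref{eq:locdata}. So \eqref{eq:V} implies
\[
c_1(1-r^p)\le\gamma(d)+C/p,\qquad c_1:=c_0^2/4 .
\]
Choose $d_0\in(0,\frac12)$ with $\gamma(d_0)\le c_1/4$. If $d>d_0$, the first alternative holds. If $d\le d_0$, then $r^p>\frac12$. Since $1-r^p\ge\frac12\min\{1,2pd\}$, it follows that $2pd<1$. By \eqref{eq:gamma},
\[
c_1pd\le\gamma(d)+C/p\le\tfrac12c_1pd+e^{-c_1p/2}+C/p .
\]
Thus $d\le Cp^{-2}$, which gives the second alternative.
\end{proof}

We next compute the first term in \eqref{eq:ibp}. Put $\eps_p:=p^{-3/2}\ln p$.

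\begin{lemma}\label{lem:self}
If $(\beta,\beta\Gamma)$ is localized, every limit point $\bar G$ of $\int_0^1G(t)\,dt$ satisfies
\[
\bar G=1-\frac{\Gamma^2}{pb^2}+O(\eps_p).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:conc} and \eqref{eq:locdata}, a path has w.h.p.\ at most $CN/p$ flips. This excludes the first alternative in part~3 of Lemma~\ref{lem:count}. So for any two times, w.h.p.
\begin{equation}\label{eq:close}
r(\omega(t),\omega(t'))\ge1-Cp^{-2}.
\end{equation}

For the lower bound, apply \eqref{eq:V} to the positions of one path at $n=\lceil\sqrt p\rceil$ independent uniform times. By \eqref{eq:close}, the sum in the denominator is $O(\eps_p)$. With \eqref{eq:locdata} we get $V\ge1-\Gamma^2/(pb^2)-C\eps_p$ w.h.p. Taking expectations gives
\[
(1-\tfrac1n)(1-\bar G)\le\frac{\Gamma^2}{pb^2}+C\eps_p ,
\]
and the factor $1-\frac1n$ can be absorbed in the error.

For the upper bound, let $\ell:=1-\int_0^1\E\langle r(\omega(0),\omega(t))\rangle\,dt$. Since $r^p\le1-p(1-r)+p^2(1-r)^2$ for $0\le r\le1$, the bound \eqref{eq:close} gives
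\begin{equation}\label{eq:ell}
\ell\le Cp^{-2}+o(1),\qquad1-\int_0^1G(t)\,dt\ge p\ell-Cp^{-2}-o(1).
\end{equation}
Let $\varpi:=N^{-1}\sum_j\E\,\varpi_{Z_j}$, which is a probability measure. Since $[A,Z_j]=2\kappa X_jZ_j$, equations \eqref{eq:spec} and \eqref{eq:sum} read
\[
\ell=\int\Big(1-\frac{\tanh x}x\Big)d\varpi,\qquad\int x\tanh x\,d\varpi=\kappa m_N,\qquad\int x^2\,d\varpi=\kappa^2 .
\]
We split the middle integral at $x=\sqrt p$. Below this point, $x\tanh x\le5\sqrt p\,(1-\frac{\tanh x}x)$. Above it, we use the Cauchy--Schwarz inequality and $\varpi([\sqrt p,\infty))\le\ell/(1-p^{-1/2})$. The result is
\[
\kappa m_N\le5\sqrt p\,\ell+\kappa\sqrt{\ell/(1-p^{-1/2})}.
\]
Hence $\liminf\sqrt\ell\ge\Gamma/(pb)-Cp^{-3/2}$ by \eqref{eq:locdata} and \eqref{eq:ell}. Inserting this into \eqref{eq:ell} completes the proof.
\end{proof}

\subsection{Glass transition}
\begin{proof}[Proof of Theorem~\ref{thm:glass}]
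1.~By \eqref{eq:jump}, the point is paramagnetic, so $u\le C/p$ by \eqref{eq:HJ}. Measuring $X_j$ in the $j$th term of \eqref{eq:coh} and using Jensen's inequality gives $\E\,S(\rho\|\Delta\rho)\ge N\phi(m_N)$. Moreover,
\[
D\le\beta u+\kappa m-\ln\cosh\kappa\le\beta u+\phi(m).
\]
So \eqref{eq:split} yields $\limsup N^{-1}\E\,S(\mu\|\unif)\le\beta u\le C/p$. For two independent uniform configurations, the mean of $e^{N\phi(r)}$ is at most $N+1$. By the Gibbs principle,
\[
N\,\E[\phi(R_N)]\le2\,\E\,S(\mu\|\unif)+\ln(N+1).
\]
The claim follows from \eqref{eq:gamma}.

2.~Now the point is localized. Consider the pairs with $C_1p^{-1/2}\le|r|\le1-c$ whose energies are both below $-(u-\eps)N$. Their expected number has exponential rate at most
\[
2\ln2-\frac{C_1^2}{2p}-\frac{(u-\eps)^2}{1+(1-c)^p}.
\]
By \eqref{eq:locdata}, this is less than $2s$ if $C_1$ is a large constant and $\eps$ is small. Parts~1 and~3 of Lemma~\ref{lem:count} thus give the two alternatives for $|R_N|$.

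Along a subsequence on which $\PP(|R_N|>\frac12)\to\pi$, all limit points of $Q=\E[R_N^p]+o(1)$ therefore equal $\pi(1+O(1/p))+O(p^{-2})$. By \eqref{eq:ibp} and Lemma~\ref{lem:self},
\begin{equation}\label{eq:pi}
\pi\,(1+O(1/p))=1-\frac{\Gamma^2}{pb^2}-\frac u\beta+O(\eps_p).
\end{equation}
With $u=b+O(1/p)$, this gives $\pi=1-b/\beta+O(1/p)$.

To locate the transition, put $u_*:=\beta_c-\Gamma^2/(2p\beta_c)$. The last estimate in \eqref{eq:locdata} reads
\begin{equation}\label{eq:us}
u^2=u_*^2-2s+O(p^{-3/2}).
\end{equation}
As a function of $\beta$, the quantity $z(\beta):=1-\Gamma^2/(pb^2)-u_*/\beta$ increases on $[1/K,K]$ with slope at least $c$, and $z(\beta_{c,p})=O(p^{-2})$. Since $s\ge0$, equation \eqref{eq:us} gives $u\le u_*+C\eps_p$. The right side of \eqref{eq:pi} is then at least $z(\beta)-C\eps_p$. So $\pi>0$ if $\beta>\beta_{c,p}+C\eps_p$.

Conversely, suppose that $\pi>0$. Among the sets $\{\s':|r(\s,\s')|\ge1-Cp^{-2}\}$, $\s\in\Q_N$, let $B_N$ be one of maximal $\mu$-measure. Then $\limsup\E\,\mu(B_N)\ge\pi$ and $|B_N|\le2e^{N\gamma(Cp^{-2})}$. Part~1 of Lemma~\ref{lem:count} forces $s\le\gamma(Cp^{-2})\le C\eps_p$, so $u=u_*+O(\eps_p)$ by \eqref{eq:us}. Now \eqref{eq:pi} gives $z(\beta)\ge-C\eps_p$, and hence $\beta\ge\beta_{c,p}-C\eps_p$.
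\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BKL02} A.~Bovier, I.~Kurkova, M.~L\"owe. Fluctuations of the free energy in the REM and the $p$-spin SK models. \emph{Ann. Probab.} 30, 605--651 (2002).
\bibitem{Der81} B.~Derrida. Random-energy model: An exactly solvable model of disordered systems. \emph{Phys. Rev. B} 24, 2613 (1981).
\bibitem{DT90} V.~Dobrosavljevi\'c, D.~Thirumalai. $1/p$ expansion for a $p$-spin interaction spin-glass model in a transverse field. \emph{J. Phys. A} 23, L767 (1990).
\bibitem{DM24} T.~Dominguez, J.-C.~Mourrat. \emph{Statistical Mechanics of Mean-Field Disordered Systems: A Hamilton--Jacobi Approach}. EMS Press, 2024.
\bibitem{FB69} H.~Falk, L.~W.~Bruch. Susceptibility and fluctuation. \emph{Phys. Rev.} 180, 442 (1969).
\bibitem{GJK23} D.~Gamarnik, A.~Jagannath, E.~C.~K{\i}z{\i}lda\u{g}. Shattering in the Ising pure $p$-spin model. arXiv:2307.07461.
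\bibitem{Gol90} Y.~Y.~Goldschmidt. Solvable model of the quantum spin glass in a transverse field. \emph{Phys. Rev. B} 41, 4858 (1990).
\bibitem{KMW25} A.~Kouraich, C.~Manai, S.~Warzel. The quantum random energy model is the limit of quantum $p$-spin glasses. arXiv:2505.02458.
\bibitem{LMRW21} H.~Leschke, C.~Manai, R.~Ruder, S.~Warzel. Existence of replica-symmetry breaking in quantum glasses. \emph{Phys. Rev. Lett.} 127, 207204 (2021).
\bibitem{LRRS21} H.~Leschke, S.~Rothlauf, R.~Ruder, W.~Spitzer. The free energy of a quantum Sherrington--Kirkpatrick spin-glass model for weak disorder. \emph{J. Stat. Phys.} 182, 55 (2021).
\bibitem{MW20} C.~Manai, S.~Warzel. Phase diagram of the quantum random energy model. \emph{J. Stat. Phys.} 180, 654--664 (2020).
\bibitem{MW21} C.~Manai, S.~Warzel. The quantum random energy model as a limit of $p$-spin interactions. arXiv:1912.02041.
\bibitem{MW23} C.~Manai, S.~Warzel. Spectral analysis of the quantum random energy model. \emph{Commun. Math. Phys.} 402, 1259--1306 (2023).
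\bibitem{MW25} C.~Manai, S.~Warzel. A Parisi formula for quantum spin glasses. \emph{Electron. J. Probab.} 30 (2025).
\bibitem{MW26} C.~Manai, S.~Warzel. Correlation inequalities for transversal field models with application to quantum glasses. arXiv:2608.23177.
\bibitem{Roc70} R.~T.~Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem{Tal00} M.~Talagrand. Rigorous low-temperature results for the mean field $p$-spins interaction model. \emph{Probab. Theory Relat. Fields} 117, 303--360 (2000).
\bibitem{Wil17} M.~M.~Wilde. \emph{Quantum Information Theory}, 2nd ed. Cambridge University Press, 2017.
\bibitem{XLF15} Z.~Xi, Y.~Li, H.~Fan. Quantum coherence and correlations in quantum system. \emph{Sci. Rep.} 5, 10922 (2015).
\end{thebibliography}
\end{document}
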